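# Weak–strong uniqueness for compressible fluids interacting with elastic plates and shells, for every adiabatic exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove weak–strong uniqueness and Lipschitz stability for the three-dimensional compressible Navier–Stokes equations coupled to an elastic plate or a curved shell. The result holds for every adiabatic exponent $\gamma>1$, with or without structural damping. The weak solution needs only energy regularity and may carry a concentration defect. For plates we also prove that finite energy weak solutions satisfy $w\in L^2_tH^{2+s}$ for all $\gamma>3/2$ and $s<\min\{\frac12,1-\frac3{2\gamma}\}$.

## 1. Introduction

We consider a three-dimensional viscous fluid with pressure $p(\rho)=\rho^\gamma$. Part of its boundary is an elastic structure with displacement $w$ and damping coefficient $\alpha\ge0$.

**Known results.** For a flat plate, Trifunović [1] proved weak–strong uniqueness for strong solutions in the class (2) below, in three cases:

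- $\alpha=0$, $\frac{12}7<\gamma\le2$, $q>\frac{4\gamma}{3\gamma-4}$, if in addition the strong velocity has bounded gradient;
- $\alpha=0$, $\gamma>2$, $q>4$;
- $\alpha>0$, $\gamma>\frac32$, $q>\max\{3,\frac{6\gamma}{5\gamma-6}\}$.

His proof uses his regularity theorem $\Delta w\in L^2_tH^s$. It holds for $0<s<\min\{\frac7{12}-\frac1\gamma,\frac14\}$ if $\alpha=0$, and for $0<s<\min\{\frac23-\frac1\gamma,\frac12\}$ if $\alpha>0$.

For curved shells, Mensah and Ngougoue Ngougoue [2] treat $\alpha>0$ and $\gamma>12/7$. They obtain uniqueness among weak solutions with $w\in L^\infty_tC^1$, a bound that the energy does not provide. A heat-conducting analogue, also with damping, is studied in [3].

**New results.** Theorem A removes the thresholds $12/7$ and $3/2$, the bounded-gradient hypothesis of [1], and the damping and $C^1$ hypotheses of [2]. It also lowers $q$ when $\alpha=0$, allows defects, and gives a stability estimate. In particular it covers the physical exponents $7/5$ and $5/3$ without damping. Theorem B improves both the range of $\gamma$ and the exponent $s$ in the regularity theorem of [1].

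We work in three dimensions only and prove no existence theorem. Weak solutions are constructed in [5, 6] for $\gamma>12/7$. The local strong solutions of [4] belong to the class (2) for every $q$.

**Method.** If the strong solution is transplanted to the weak domain using $w$ itself, the derivatives of the resulting test field contain the unbounded functions $\nabla w$ and $\partial_tw$. This causes the restrictions above.

Instead, suppose the two solutions are at distance at most $\ell$ in the energy norm, and mollify the difference of their displacements at scale $\ell$. The resulting interface is uniformly Lipschitz in space and time, and it misses the weak interface by $O(\ell^2)$. We absorb this mismatch by making the strong velocity constant across a layer of thickness $O(\ell^2)$. The cost is $O(\ell^2)$, the size of the relative energy.

We use the relative energy method of [7] and treat defects as in [8]. Mollifying an interface at a scale tied to the relative energy is an idea used by Fischer and Hensel [9] for incompressible two-phase flow.

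## 2. Setting and results

We treat two geometries.

**(P) Plate.** Either $\Gamma$ is a bounded Lipschitz domain in $M=\mathbb R^2$, or $\Gamma=M$ is a flat torus. Put $n=e_3$, $I=(-1,\infty)$ and $\Omega=\Gamma\times(-1,0)$. We identify $\Gamma$ with $\Gamma\times\{0\}$.

**(S) Shell.** The domain $\Omega\subset\mathbb R^3$ is smooth and bounded, with boundary $M$ and outer normal $n$. The set $\Gamma$ is $M$ or a Lipschitz subdomain of $M$. The open interval $I\ni0$ is such that $(y,z)\mapsto y+zn(y)$ embeds $M\times I$. We equip $M$ with any smooth metric.

In both cases $(y,z)\in M\times I$ are the *collar coordinates*, the lines $y=\mathrm{const}$ are the *fibres*, and $\partial\Omega\setminus\Gamma$ is the *wall*. We write $(\cdot,\cdot)$ for the scalar product of $L^2(M,dy)$.

Functions in $X=H^2_0(\Gamma)$ are extended by zero to $M$. For $w\in X$ with values in $I$, the domain $\Omega_w$ is obtained from $\Omega$ by replacing the condition $z<0$ in the collar by $z<w(y)$. Put $v|_w(y)=v(y,w(y))$. Let $\nu[w]\,dy$ be the outer unit normal of the graph times its area element. Then $\nu[w]$ is affine in $\nabla w$, with coefficients smooth in $(y,w)$.

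The elastic operator $\mathcal A$ has order four and smooth coefficients. We assume that its form $a$ is symmetric and nonnegative on $X$, and that $a(w,w)+\|w\|_2^2\simeq\|w\|_{H^2}^2$. The model case is $\mathcal A=\Delta^2$.

For $\mu>0$ and $\lambda+\frac23\mu\ge0$, the viscous stress $\mathbb S$ is either of
$$\mathbb S_1(A)=\mu A+(\mu+\lambda)(\operatorname{tr}A)\mathbb I,\qquad \mathbb S_2(A)=\mu(A+A^T)+\lambda(\operatorname{tr}A)\mathbb I .$$
The first is used in [1] and the second in [2]. The system is
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0 &&\text{in }\Omega_w,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S(\nabla u)&&\text{in }\Omega_w,\\
&\partial_t^2w+\mathcal Aw-\alpha\Delta\partial_tw=-(\mathbb S(\nabla u)-p(\rho)\mathbb I)|_w\,\nu[w]\cdot n&&\text{on }\Gamma,\\
&u|_w=\partial_tw\,n\ \text{ on }\Gamma,\qquad u=0\ \text{ on the wall.}
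\end{aligned}\tag{1}
$$
Spatial integrals without a domain are over $\Omega_{w(t)}$. With $H(\rho)=\rho^\gamma/(\gamma-1)$, define
$$E=\int\big(\tfrac12\rho|u|^2+H(\rho)\big)+\tfrac12\|\partial_tw\|_2^2+\tfrac12a(w,w),$$
$$\mathcal D(t)=E(0)-E(t)-\int_0^t\Big(\int\mathbb S(\nabla u):\nabla u+\alpha\|\nabla\partial_tw\|_2^2\Big).$$
Values at $t=0$ refer to the initial data.

**Definition.** Fix $c_0\ge0$. A *dissipative solution* on $[0,T']$ is a triple $(\rho,u,w)$ with the following properties.

- $w\in L^\infty_tX\cap W^{1,\infty}_tL^2$ has values in $I$, and $\alpha\nabla\partial_tw\in L^2_tL^2$. In particular $w$ is continuous.
- $\rho\ge0$, $E(0)<\infty$, and $u\in L^2_tH^1(\Omega_w)$ satisfies the last line of (1).
- There is a set $\mathcal T\ni0$ of full measure on which $\mathcal D\ge0$, such that (W1) and (W2) below hold for all $t_0<t_1$ in $\mathcal T$.

For all smooth $\phi$,
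$$\Big[\int\rho\phi\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int\rho(\partial_t\phi+u\cdot\nabla\phi).\tag{W1}$$
For all smooth $(\varphi,\psi)$ with $\psi$ compactly supported in $\Gamma$, $\varphi=\psi n$ near the graph of $w$, and $\varphi=0$ near the wall,
$$
\begin{aligned}
\Big[\int\rho u\cdot\varphi+(\partial_tw,\psi)\Big]_{t_0}^{t_1}
={}&\int_{t_0}^{t_1}\!\!\int\rho u\cdot\partial_t\varphi+\big(\rho u\otimes u+p(\rho)\mathbb I-\mathbb S(\nabla u)\big):\nabla\varphi\\
&+\int_{t_0}^{t_1}\big((\partial_tw,\partial_t\psi)-a(w,\psi)-\alpha(\nabla\partial_tw,\nabla\psi)\big)+\mathcal R,
\end{aligned}\tag{W2}
$$
where $|\mathcal R|\le c_0\int_{t_0}^{t_1}\mathcal D\|\nabla\varphi\|_\infty$.

If $c_0=0$ we speak of a *finite energy weak solution*. This includes the solutions of [1].

A *strong solution* on $[0,T]$ is a triple $(r,U,W)$ solving (1) almost everywhere, with $W(t)\in X$ taking values in $I$, and
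$$
\begin{gathered}
r,\ \partial_tr,\ \nabla r,\ U,\ \partial_tU,\ \nabla U,\ \nabla^2U\in L^2(0,T;L^q(\Omega_W)),\\
W\in L^2(0,T;H^4(\Gamma))\cap H^2(0,T;L^2(\Gamma)),\qquad 0<\inf r\le\sup r<\infty .
\end{gathered}\tag{2}
$$
This is the class used in [1]. We may assume $q<\infty$.

Extend $r$ and $U$ to $z>W$ as constants along the fibres. With $H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r)$, put
$$
\begin{aligned}
\mathcal E=\mathcal E[r,U,W]={}&\int\big(\tfrac12\rho|u-U|^2+H(\rho|r)\big)+\tfrac12\|\partial_t(w-W)\|_2^2\\
&+\tfrac12a(w-W,w-W)+\tfrac12\|w-W\|_2^2+\mathcal D .
\end{aligned}
$$
Finally, define
$$q_*(\gamma)=\begin{cases}3/(\gamma-1),&1<\gamma\le3/2,\\ 6\gamma/(5\gamma-6),&3/2\le\gamma\le2,\\ 3,&\gamma\ge2.\end{cases}$$

**Theorem A.** *In geometry (P) or (S), let $\gamma>1$, $\alpha\ge0$ and $c_0\ge0$. Let $(r,U,W)$ be a strong solution on $[0,T]$ with $q>q_*(\gamma)$, and let $T'<T$. There are $\delta,C>0$ such that every dissipative solution on $[0,T']$ with $\mathcal E(0)\le\delta$ satisfies*
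$$\mathcal E(t)\le C\,\mathcal E(0)\qquad\text{for a.e. }t\in(0,T').$$
*In particular, if the initial data agree, then $(\rho,u,w)=(r,U,W)$ and $\mathcal D=0$ as long as both solutions exist.*

**Theorem B.** *In geometry (P), let $\mathcal A=\Delta^2$, $\gamma>3/2$ and $\alpha\ge0$. Every finite energy weak solution on $[0,T']$ satisfies*
$$w\in L^2(0,T';H^{2+s}(M))\qquad\text{for all }s<s_*:=\min\Big\{\frac12,\ 1-\frac3{2\gamma}\Big\}.$$

## 3. Inequalities on the weak domain

A *collar cut-off* is a smooth function $\chi(z)$ that vanishes near $\inf I$ and equals $1$ on a neighbourhood of $[\min w,\sup I)$. It is extended by zero outside the collar.

We flatten $\Omega_w$ by the map $\Phi_w:\Omega\to\Omega_w$, $\Phi_w(y,z)=(y,z+\beta(z)w(y))$. Here $\beta$ is smooth, vanishes near $\inf I$, equals $1$ near $0$, and satisfies $1+\beta'w\ge c>0$.

The following lemma is essentially known; compare [11].

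**Lemma 1.** *Let $w$ range over a bounded subset of $X$, with values in a fixed compact subset of $I$. Let $v\in H^1(\Omega_w)$. The following hold with uniform constants.*

1. *For $m<6$, $k<4$ and $b<1/2$, we have $\|v\|_m+\|v|_w\|_{L^k(\Gamma)}+\|v|_w\|_{H^b(\Gamma)}\lesssim\|v\|_{H^1}$.*
2. *If $v=0$ on the wall, then $\int\operatorname{div}v=\int_\Gamma v|_w\cdot\nu[w]\,dy$.*
3. *If moreover $v|_w$ is parallel to $n$, then $\|v\|_{H^1}^2\lesssim\int\mathbb S(\nabla v):\nabla v+\|v|_w\|_2^2$.*

*Proof.* The gradient $\nabla w$ is bounded in every $L^k$ with $k<\infty$. Hence $v\circ\Phi_w$ is controlled in $W^{1,j}(\Omega)$ for every $j<2$. The Sobolev and trace theorems on $\Omega$ give part 1. Part 2 follows by pulling back to $\Omega$ and approximating $w$ and $v\circ\Phi_w$ by smooth functions.

Poincaré's inequality on $\Omega$ gives $\|v\|_2\lesssim\|\nabla v\|_2+\|v|_w\|_2$. Since $\mathbb S_1(A):A\ge\mu|A|^2$, this proves part 3 for $\mathbb S_1$.

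For $\mathbb S_2$, we have $\mathbb S_2(A):A=\mathbb S_1(A):A+\mu Q(A)$, where $Q(A)=\operatorname{tr}(A^2)-(\operatorname{tr}A)^2$ is a null Lagrangian. Put $\phi=\chi\,v\cdot n$. Then $v-\phi n$ has zero trace, so by part 2 its extension by zero is in $H^1$. Pushing it inward along the fibres and cutting off near the wall shows that it lies in $H^1_0(\Omega_w)$. Thus $\int Q(\nabla v)=\int Q(\nabla(\phi n))$.

Since $(n\cdot\nabla)n=0$, we have $Q(\nabla(\phi n))=-\operatorname{div}(\phi^2n\operatorname{div}n)$. Integration along the fibres gives $|\int Q(\nabla v)|\lesssim\|v|_w\|_2^2$. ∎

We mollify with $P_\sigma=e^{\sigma^2\Delta}$ on $M$. For $0<\sigma\le\sigma_0$ and $k\le m\le\infty$, the standard heat kernel bounds give
$$\|P_\sigma g\|_m\lesssim\sigma^{\frac2m-\frac2k}\|g\|_k,\qquad \|P_\sigma g\|_{H^2}+\sigma\|\nabla P_\sigma g\|_\infty\lesssim\|g\|_{H^2}.\tag{3}$$
Since $\partial_\sigma P_\sigma g=2\sigma P_\sigma\Delta g$, it follows that
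$$\|\partial_\sigma P_\sigma g\|_\infty+\sigma^{-1}\|g-P_\sigma g\|_\infty\lesssim\|g\|_{H^2}.\tag{4}$$

## 4. Proof of Theorem A

Let $\ell>0$ be small, and put $\varepsilon=\ell^2$ and $\tau=\varepsilon^2<T-T'$. Implicit constants depend on the strong solution and the fixed parameters, but not on $\ell$ or the dissipative solution. The same holds for the symbol $o(\cdot)$, which refers to $\ell\to0$ and is uniform in time.

Since $q>q_*(\gamma)$, we can fix $m\in(4,6)$ such that $\frac1q+\frac1m\le\frac12$ and
$$\frac1q\le(\gamma-1)\Big(\frac12-\frac1m\Big)\ \text{ if }\gamma<\tfrac32,\qquad \frac1q+\frac1m+\frac1{\min\{\gamma,2\}}\le1\ \text{ if }\gamma\ge\tfrac32.\tag{5}$$

### 4.1. Bounds for the strong solution

By interpolation, $W\in H^1_tH^2\cap C_tH^3\cap C^1_tH^1$ on $\Gamma$. So $\nabla W$ is bounded, and $\nabla^2W,\partial_tW\in L^\infty_tL^q$. Also $\nabla U\in L^2_tL^\infty$, because $q>3$. The chain rule therefore gives
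$$\bar U:=U\circ\Phi_W\in L^2_tW^{2,q}\cap H^1_tL^q\subset C([0,T]\times\overline\Omega)\cap C_tH^1 .$$
Taking traces, $\partial_tW$ is continuous and $\nabla\partial_tW\in L^2_tL^\infty$. It follows that $\bar r:=r\circ\Phi_W\in L^2_tW^{1,q}\cap H^1_tL^q$.

The function $\log\bar r$ solves a transport equation with source in $L^1_tW^{1,q}$. Its velocity $(\nabla\Phi_W)^{-1}(\bar U-\partial_t\Phi_W)$ lies in $L^1_tW^{1,\infty}$ and vanishes on $\partial\Omega$. Integrating along the bi-Lipschitz flow shows that $\bar r(t)$ is bounded in $W^{1,q}$. Hence $\bar r$ is continuous.

Set
$$h_0=1+\|\bar U\|_{W^{2,q}}+\|\partial_t\bar U\|_q+\|\bar r\|_{W^{1,q}}+\|\partial_t\bar r\|_q ,$$
and let $h$ be the Hardy–Littlewood maximal function of $h_0\mathbf 1_{(0,T)}$. Then $h\in L^2(0,T)$ and $h\ge h_0\ge1$ a.e.

Put $\mathbb T=\mathbb S(\nabla U)-p(r)\mathbb I$ and $f=-\mathbb T|_W\,\nu[W]\cdot n$. For a.e. time,
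$$\|\nabla U\|_\infty+\|\mathbb T\|_\infty+\|\partial_tU\|_q+\|\nabla^2U\|_q+\|\nabla r\|_q\lesssim h .$$

### 4.2. Modifying the strong velocity in a layer

We first mollify in time, because $\partial_t^2W$ is only square integrable. Fix $0\le\omega\in C_c^\infty(0,1)$ with integral one. For $t\le T'$ write $\hat g(t)=\int_0^1\omega(\theta)g(t+\tau\theta)\,d\theta$, and put $\psi=\partial_t\hat W$. Then $\hat W$ is smooth in time with values in $X\cap H^4(\Gamma)$, and
$$\partial_t\psi+\mathcal A\hat W-\alpha\Delta\psi=\hat f.\tag{6}$$

**Lemma 2.** *At all times, $\|\hat W-W\|_{H^2}+\|\psi-\partial_tW\|_2\lesssim\varepsilon$ and $\|\psi-\partial_tW\|_\infty=o(1)$. At almost all times,*
$$\|\psi-\partial_tW\|_\infty\lesssim\varepsilon h,\quad\|\nabla\psi\|_\infty\lesssim h,\quad\|\partial_t\psi\|_q\lesssim\varepsilon^{-1/q}h,\quad\|\hat f-f\|_{L^2(\Gamma)}\lesssim\ell h .$$

*Proof.* The first claims follow from $W\in H^1_tH^2\cap H^2_tL^2$ and the uniform continuity of $\partial_tW$. The bound on $\nabla\psi$ follows from $\|\nabla\partial_tW\|_\infty\lesssim h_0$.

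Write $\delta_\theta g=g(t+\tau\theta)-g(t)$ and $h^\theta=h(t)+h_0(t+\tau\theta)$, so that $\int_0^1h^\theta d\theta\lesssim h(t)$. We have
$$\|\delta_\theta\bar U\|_q+\|\delta_\theta\bar r\|_q\lesssim\varepsilon^2h^\theta,\qquad\|\delta_\theta\bar U\|_{W^{2,q}}+\|\delta_\theta\bar r\|_{W^{1,q}}\lesssim h^\theta .$$
By interpolation, $\|\delta_\theta\bar U\|_\infty\lesssim\|\delta_\theta\bar U\|_{W^{1,q}}\lesssim\varepsilon h^\theta$. Averaging in $\theta$ bounds $\psi-\partial_tW$.

The trace inequality $\|g\|_{L^q(\Gamma)}\lesssim\varepsilon^{-1/q}(\|g\|_q+\varepsilon\|\nabla g\|_q)$ now gives
$$\|\delta_\theta\partial_tW\|_q\lesssim\varepsilon^{2-1/q}h^\theta,\qquad\|\delta_\theta\nabla\bar U\|_{L^q(\Gamma)}+\|\delta_\theta\bar r\|_{L^q(\Gamma)}\lesssim\varepsilon^{1-1/q}h^\theta\le\ell h^\theta .$$
The first estimate bounds $\partial_t\psi=-\tau^{-1}\int_0^1\omega'(\theta)\,\delta_\theta\partial_tW\,d\theta$.

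Finally, $f$ is linear in the traces of $\nabla\bar U$ and $p(\bar r)$, with coefficients smooth in $(y,W,\nabla W)$. These traces are bounded by $Ch_0$, and $\|\delta_\theta W\|_{H^1}\lesssim\varepsilon$. So the second estimate gives $\|\delta_\theta f\|_2\lesssim\ell h^\theta$, and we average in $\theta$. ∎

Let $\xi$ be smooth, with $\xi=1$ on $(-\infty,4]$ and $\xi=0$ on $[5,\infty)$. On $\Omega_W$ define
$$U_\ell=U+\xi\Big(\frac{W-z}{\varepsilon}\Big)(\psi n-U),\qquad L_0=\Omega_W\cap\{W-z<5\varepsilon\}.$$
Since $U|_W=\partial_tW\,n$, the difference $\psi n-U$ is both $O(\varepsilon h)$ and $o(1)$ on $L_0$. The first derivatives of the cut-off are $O(1/\varepsilon)$. Thus $U_\ell-U$ vanishes outside $L_0$, and
$$
\begin{gathered}
|U_\ell-U|\lesssim\min\{\varepsilon h,o(1)\},\qquad|\nabla(U_\ell-U)|\lesssim h,\\
|\partial_t(U_\ell-U)|\lesssim h+|\partial_tU|+|\partial_t\psi| .
\end{gathered}\tag{7}
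$$

### 4.3. Transplanting to the weak domain

Put $\zeta=w-W$ and $\sigma_0=2+\max W-\inf I$. Define
$$\Theta(t)=\ell^{-1}\|\zeta\|_\infty+\ell^{-2}\|\zeta-P_\ell\zeta\|_\infty+\ell^{-1}\sup_{\ell\le\sigma\le\sigma_0}\|\partial_\sigma P_\sigma\zeta\|_\infty .$$
This function is continuous, because $\zeta\in C_t(L^2\cap L^\infty)$. By (4),
$$\Theta\lesssim\ell^{-1}\|\zeta\|_{H^2}.\tag{8}$$

**In §§4.3–4.5 we work on a time interval on which $\Theta\le\frac12$.** For small $\ell$ we can use a collar cut-off $\chi$ that depends only on $W$. Define
$$\sigma=2\ell+W(t,y)-z,\qquad Z=z-\chi(z)\big((P_\sigma\zeta(t))(y)+2\varepsilon\big),\qquad\Psi(t,y,z)=(y,Z),$$
and let $\Psi$ be the identity outside the collar.

For $z<w+\varepsilon/4$ we have $\ell\le\sigma\le\sigma_0$ and $\partial_zZ=1+O(\ell)\in[\frac12,2]$. At $z=w$ we have $\sigma\le\frac52\ell$, and hence $|P_\sigma\zeta-\zeta|\le\varepsilon$. Therefore
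$$W-Z|_w=P_\sigma\zeta-\zeta+2\varepsilon\in[\varepsilon,3\varepsilon].\tag{9}$$

It follows that $\Psi$ maps $\Omega_w$, and even its enlargement up to $z=w+\varepsilon/4$, injectively into $\Omega_W$. Its Jacobian is comparable to $1$. By (3), the map $(t,x)\mapsto(t,\Psi)$ is bi-Lipschitz, with constants that may for now depend on $\ell$ and $w$.

Define
$$R=r\circ\Psi,\quad V=U_\ell\circ\Psi,\quad v=u-V,\quad\eta=w-\hat W,\quad\mathcal E_\ell=\mathcal E[R,V,\hat W].$$
By (9), $V=\psi n$ where $w-z<\varepsilon/2$. Also $V=0$ on the wall; on the lateral wall in (P) this holds because $\Psi$ preserves fibres. Hence $v=0$ on the wall and $v|_w=\partial_t\eta\,n$.

The set $L=\Omega_w\cap\Psi^{-1}(L_0)$ meets each fibre in length $O(\varepsilon)$. In particular $|L|\lesssim\ell^2$.

Put $K=2\sup r$. Uniformly for $\tilde r\in[\inf r,\sup r]$,
$$H(\rho|\tilde r)\simeq|\rho-\tilde r|^2\ \text{ if }\rho\le K,\qquad H(\rho|\tilde r)\simeq\rho^\gamma\ \text{ if }\rho>K.\tag{10}$$

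**Lemma 3.** *On $\mathcal T$ we have $\mathcal E_\ell\lesssim\mathcal E+o(\ell^2)$ and $\mathcal E\lesssim\mathcal E_\ell+o(\ell^2)$.*

*Proof.* The map $\Psi$ moves points along fibres by at most $C(\|\zeta\|_\infty+\varepsilon)$. The derivatives $\partial_zr$ and $\partial_zU$ are bounded in $L^2$ uniformly in time. By (7), $\|V-U\circ\Psi\|_2=o(\ell)$. Integrating along fibres, we obtain
$$\|R-r\|_2+\|V-U\|_2\lesssim\|\zeta\|_{H^2}+o(\ell).$$
By Lemma 2, $\|\zeta\|_{H^2}^2\lesssim\min\{\mathcal E,\mathcal E_\ell+\ell^4\}$, and the structure parts of the two functionals are comparable up to $O(\ell^4)$. Since $U$ and $V$ are bounded, (10) gives
$$\rho|u-V|^2+H(\rho|R)\lesssim\rho|u-U|^2+H(\rho|r)+|U-V|^2+|r-R|^2 .$$
The same inequality holds with $(r,U)$ and $(R,V)$ interchanged. Integrating proves the lemma. ∎

### 4.4. The relative energy inequality

Put $\Lambda=\|V\|_{W^{1,\infty}}+\|\psi\|_{W^{1,\infty}}\in L^2_t$, and
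$$\dot V=\partial_tV+V\cdot\nabla V,\qquad\mathcal C=\partial_tR+\operatorname{div}(RV).$$

**Lemma 4.** *On $\mathcal T$, the function $\mathcal E_\ell$ agrees with an absolutely continuous function. Almost everywhere,*
$$\mathcal E_\ell'+\int\mathbb S(\nabla v):\nabla v+\alpha\|\nabla\partial_t\eta\|_2^2\le I_1+I_2+I_3,$$
*where*
$$
\begin{aligned}
I_1&=C\Lambda\mathcal D+(\eta,\partial_t\eta)-\int\big(\rho\,v\otimes v:\nabla V+(\gamma-1)H(\rho|R)\operatorname{div}V\big),\\
I_2&=-\int(\rho-R)\big(v\cdot(\dot V+\nabla H'(R))+H''(R)\,\mathcal C\big),\\
I_3&=-\int\big(R\dot V\cdot v+(\mathbb S(\nabla V)-p(R)\mathbb I):\nabla v\big)-(\hat f,\partial_t\eta).
\end{aligned}
$$

*Proof. Step 1: scalar test functions.* We have $\rho,\rho u\in L^2_tL^{q'}$. For $\gamma\ge3/2$ this follows from (5) and $u\in L^2_tL^m$. For $\gamma<3/2$ it follows from $\rho u\in L^\infty_tL^{2\gamma/(\gamma+1)}$ and $q>2\gamma/(\gamma-1)$.

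On the enlarged domain, $R$ and $V$ are continuous and have space-time gradients in $L^2_tL^q$. Cut them off above the graph, extend them across the Lipschitz wall in case (P), and mollify. This gives smooth approximations that converge uniformly on the fluid domain, with gradients converging in $L^2_tL^q$. Thus (W1) holds for $\phi=\frac12|V|^2-H'(R)$.

The same approximation gives
$$\frac d{dt}\int p(R)=\int\big(\partial_tp(R)+\operatorname{div}(p(R)u)\big).\tag{11}$$
Indeed, for smooth $R$ this follows by differentiating the integral over each fibre and using Lemma 1(2).

*Step 2: the momentum test function.* Write $V=\chi\psi n+V_0$. The field $V_0$ vanishes near the graph and on the wall. The zero extensions of $V_0$ and $\psi$ have Lipschitz norm $O(\Lambda)$.

Multiply $V_0$ by a cut-off that vanishes within distance $1/j$ of the wall, and $\psi$ by one that vanishes within distance $1/j$ of $\partial\Gamma$. Choose the cut-offs with $i$-th derivatives $O(j^i)$. The Lipschitz norms remain $O(\Lambda)$. As $j\to\infty$, the functions converge uniformly, their gradients converge a.e., and their time derivatives converge in $L^2_tL^q$. By Hardy's inequality, the approximations of $\psi$ converge in $L^2_tX$.

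For fixed $j$, mollification in space and time produces admissible pairs. We pass to both limits in (W2), using dominated convergence for $\rho u\otimes u$ and $p(\rho)$, which lie in $L^\infty_tL^1$. So (W2) holds for $(V,\psi)$, with $|\mathcal R|\le C\int_{t_0}^{t_1}\Lambda\mathcal D$.

*Step 3: computation.* Since $RH'(R)-H(R)=p(R)$,
$$
\begin{aligned}
\mathcal E_\ell={}&(E+\mathcal D)-\Big(\int\rho u\cdot V+(\partial_tw,\psi)\Big)+\int\rho\big(\tfrac12|V|^2-H'(R)\big)+\int p(R)\\
&+\tfrac12\|\psi\|_2^2-(w,\mathcal A\hat W)+\tfrac12a(\hat W,\hat W)+\tfrac12\|\eta\|_2^2 .
\end{aligned}
$$
Each term is absolutely continuous, by Steps 1 and 2 and the definition of $\mathcal D$. We differentiate. The remainder $\mathcal R$ contributes at most $C\Lambda\mathcal D$. By (6), the structure terms add up to
$$-\alpha\|\nabla\partial_t\eta\|_2^2-(\hat f,\partial_t\eta)+(\eta,\partial_t\eta).$$
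With $D_u=\partial_t+u\cdot\nabla$, the fluid terms add up to
$$\int\big(-\rho v\cdot D_uV-\mathbb S(\nabla u):\nabla v-p(\rho)\operatorname{div}V+p(R)\operatorname{div}u-(\rho-R)H''(R)D_uR\big).$$
Now substitute $u=V+v$, $D_uV=\dot V+v\cdot\nabla V$ and $D_uR=\mathcal C-R\operatorname{div}V+v\cdot\nabla R$. Since $RH''(R)=p'(R)$, the claim follows. ∎

### 4.5. The main estimate

**Proposition 5.** *At almost every time at which $\mathcal E_\ell\le\ell^2$, we have $\mathcal E_\ell'\le C_*h^2\ell^2$.*

*Proof.* Put $Y=h\ell+\|v\|_{H^1}$. We show that $I_1+I_2+I_3\lesssim h\ell Y$. By Lemma 2,
$$\|\zeta\|_{H^2}+\|\partial_t\zeta\|_2\lesssim\ell.\tag{12}$$

*Step 1: the geometric error.* Let $G=|\partial_t\Psi|+|\nabla\Psi-\mathbb I|+|V-U\circ\Psi|$. We claim that
$$\|G\|_\infty\lesssim1,\qquad\|G\|_2\lesssim\ell,\qquad\|G\|_m\lesssim Y.\tag{13}$$
The functions $\nabla W$ and $\partial_tW$ are bounded, and $|P_\sigma\zeta|+|\partial_\sigma P_\sigma\zeta|\le\ell$. So on the support of $\chi$,
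$$|\partial_t\Psi|+|\nabla\Psi-\mathbb I|\lesssim\ell+|P_\sigma\partial_t\zeta|+|\nabla P_\sigma\zeta|,$$
where the last gradient is taken at fixed $\sigma$. Elsewhere the left side vanishes.

On each fibre we may use $\sigma\in[\ell,\sigma_0]$ as the integration variable. The first two bounds in (13) then follow from (3), (7), (12) and $|L|\lesssim\ell^2$.

For the third bound, note that $\|\nabla P_\sigma\zeta\|_{L^m(M)}\lesssim\ell$ and $|V-U\circ\Psi|\lesssim\varepsilon h$. Choose $k\in(2m/3,4)$. By (3),
$$\int_\ell^{\sigma_0}\|P_\sigma\partial_t\zeta\|_m^m\,d\sigma\lesssim\|\partial_t\zeta\|_k^m\int_0^{\sigma_0}\sigma^{2-2m/k}d\sigma\lesssim\|\partial_t\zeta\|_k^m .$$
Lemmas 1 and 2 give $\|\partial_t\zeta\|_k\le\|v|_w\|_k+\|\psi-\partial_tW\|_k\lesssim Y$. This proves (13).

*Step 2: pointwise bounds.* Put $\tilde{\mathbb T}=\mathbb T\circ\Psi$ and
$$F=h+(|\nabla r|+|\partial_tU|+|\nabla^2U|)\circ\Psi+\mathbf 1_L|\partial_t\psi| .$$
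The fibres of $L$ have length $O(\varepsilon)$, so Lemma 2 gives $\|F\|_q\lesssim h$. The chain rule and (7) yield
$$
\begin{gathered}
|\nabla V-(\nabla U)\circ\Psi|\lesssim h(G+\mathbf 1_L),\qquad|\partial_tV-(\partial_tU)\circ\Psi|\lesssim hG+F\mathbf 1_L,\\
|\nabla_{t,x}R-(\nabla_{t,x}r)\circ\Psi|+|\operatorname{div}\tilde{\mathbb T}-(\operatorname{div}\mathbb T)\circ\Psi|\lesssim FG .
\end{gathered}\tag{14}
$$
Hence $\Lambda\lesssim h$ and $|\dot V|+|\nabla R|\lesssim F$. In particular $I_1\lesssim h\mathcal E_\ell\le h\ell Y$.

Subtracting the equations of the strong solution, composed with $\Psi$, we also obtain
$$|\mathcal C|\lesssim FG+h\mathbf 1_L,\qquad|R\dot V-\operatorname{div}\tilde{\mathbb T}|\lesssim F(G+\mathbf 1_L).\tag{15}$$

*Step 3: the term $I_2$.* By (10),
$$\int_{\rho\le K}|\rho-R|^2+\int_{\rho>K}\rho^\gamma\lesssim\ell^2 .$$
Thus $h\int_L|\rho-R|\lesssim h\ell^2$. By (15), it remains to prove
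$$\int|\rho-R|\,\phi\,F\lesssim h\ell Y\qquad\text{for }\phi=|v|\text{ and }\phi=G.\tag{16}$$
Both choices satisfy $\|\phi\|_m\lesssim Y$ and $\int_{\rho>K}\rho\phi^2\lesssim\ell^2$. For $\phi=G$, the second bound uses $\|G\|_\infty\lesssim1$.

On $\{\rho\le K\}$, (16) is Hölder's inequality with exponents $2,m,q$.

On $\{\rho>K\}$ with $\gamma\ge3/2$, the norm of $\rho$ in $L^{\min\{\gamma,2\}}$ is $O(\ell)$, and Hölder's inequality applies by (5).

On $\{\rho>K\}$ with $\gamma<3/2$, write
$$\rho\phi=\rho^{\gamma/2}\,(\sqrt\rho\,\phi)^{2-\gamma}\,\phi^{\gamma-1}.$$
Condition (5) says that $\frac12+\frac{2-\gamma}2+\frac{\gamma-1}m+\frac1q\le1$. So the integral is at most $C\ell\cdot\ell^{2-\gamma}Y^{\gamma-1}h\le Ch\ell Y$. This proves (16).

*Step 4: the term $I_3$.* Since $\tilde{\mathbb T}\in W^{1,q}\cap L^\infty$, we have $\tilde{\mathbb T}^Tv\in H^1$. Lemma 1(2) gives
$$
\begin{aligned}
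I_3={}&-\int(R\dot V-\operatorname{div}\tilde{\mathbb T})\cdot v-\int\mathbb S\big(\nabla V-(\nabla U)\circ\Psi\big):\nabla v\\
&-\int_\Gamma\big(\tilde{\mathbb T}|_w\,\nu[w]\cdot n+\hat f\big)\,\partial_t\eta\,dy .
\end{aligned}
$$
By (13)–(15), the two volume integrals are at most
$$C\|G+\mathbf 1_L\|_2\big(\|F\|_q\|v\|_m+h\|\nabla v\|_2\big)\lesssim h\ell Y .$$
For the boundary integral, (9) and integration along fibres give
$$\|\tilde{\mathbb T}|_w-\mathbb T|_W\|_{L^2(\Gamma)}\lesssim\varepsilon^{1/2}\|\nabla\mathbb T\|_2\lesssim h\ell .$$
Moreover $\nu[W]$ is bounded, $\|\nu[w]-\nu[W]\|_2\lesssim\|\zeta\|_{H^1}\lesssim\ell$, and $\|\tilde{\mathbb T}\|_\infty\lesssim h$. With the definition of $f$ and Lemma 2, we get
$$\|\tilde{\mathbb T}|_w\,\nu[w]\cdot n+\hat f\|_{L^2(\Gamma)}\lesssim h\ell .$$
Since $\|\partial_t\eta\|_2\lesssim\ell$, the boundary integral is $O(h\ell^2)$.

*Step 5: absorption.* Lemma 1(3) and Lemma 4 now give
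$$\mathcal E_\ell'+c\|v\|_{H^1}^2\le C\ell^2+Ch\ell\,(h\ell+\|v\|_{H^1}).$$
Young's inequality completes the proof. ∎

### 4.6. Conclusion

By (8) and Lemma 2, there is $C_1$ such that on $\mathcal T$,
$$\Theta\le C_1\ell^{-1}\mathcal E^{1/2},\qquad\Theta\le C_1(\ell^{-1}\mathcal E_\ell^{1/2}+\ell),\tag{17}$$
the second inequality holding wherever $\mathcal E_\ell$ is defined. Fix $\kappa\in(0,1)$ with $C_1\sqrt\kappa\le\frac18$.

By (17) and Lemma 3, there are $\kappa_1>0$ and $0<\ell_0\le1/(8C_1)$ such that, for $\ell\le\ell_0$ and $t_0\in\mathcal T$,
$$\mathcal E(t_0)\le\kappa_1\ell^2\quad\Longrightarrow\quad\Theta(t_0)\le\tfrac18\ \text{ and }\ \mathcal E_\ell(t_0)\le\tfrac\kappa2\ell^2 .$$
Choose $t_*>0$ so that $C_*\int h^2\,dt\le\kappa/2$ over every interval of length at most $t_*$.

Suppose that $\mathcal E(t_0)\le\kappa_1\ell^2$. Let $[t_0,t_1]$ be the largest interval in $J=[t_0,\min\{t_0+t_*,T'\}]$ that starts at $t_0$ and on which $\Theta\le\frac12$.

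On this interval $\mathcal E_\ell$ is absolutely continuous. As long as $\mathcal E_\ell\le\ell^2$, Proposition 5 gives $\mathcal E_\ell\le\kappa\ell^2$. So the latter bound holds throughout $[t_0,t_1]$. By (17), $\Theta\le\frac14$ almost everywhere on $[t_0,t_1]$, and hence everywhere on it by continuity. Therefore $[t_0,t_1]=J$, and Lemma 3 gives $\mathcal E\lesssim\ell^2$ on $J\cap\mathcal T$.

If $\mathcal E(t_0)<\kappa_1\ell_0^2$, we let $\ell^2$ decrease to $\mathcal E(t_0)/\kappa_1$. This yields
$$\mathcal E(t)\le C_2\,\mathcal E(t_0)\qquad(t\in J\cap\mathcal T),$$
including when $\mathcal E(t_0)=0$.

We restart from a point of $\mathcal T$ in the second half of $J$. At most $2T/t_*+1$ steps cover $[0,T']$, and the smallness condition persists if $\delta$ is small enough. This proves the stability estimate.

If the data agree, then $\mathcal E=0$. Hence $w=W$, $\rho=r>0$, $u=U$ and $\mathcal D=0$. ∎

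## 5. Proof of Theorem B

Following Muha and Schwarzacher [10], we test with solenoidal extensions of differences of $w$. The gain over [1] comes from extending frequency $N$ only into a layer of thickness $O(1/N)$. The clamped edge is handled by translations in a cone, as in Savaré [12].

Constants may now depend on the solution. We write $N^{b+}$ for a bound $C_\iota N^{b+\iota}$ that holds for every $\iota>0$.

By Lemma 1, $u\in L^2_tL^m$ for $m<6$, and $\partial_tw\in L^2_t(L^k\cap H^b)(M)$ for $k<4$ and $b<\frac12$. Here we use that extension by zero is bounded on $H^b(\Gamma)$ for $0\le b<\frac12$.

**Step 1: decomposition.** Let $\theta$ be a member of a sufficiently fine smooth partition of unity on $\overline\Gamma$. There is an open truncated cone $\mathcal K$ with vertex $0$ such that
$$(\overline\Gamma\cap\operatorname{supp}\theta)+\mathcal K\subset\Gamma .$$
On the torus, take $\theta=1$ and any such cone. For small $e\in\mathcal K$ put
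$$g=\theta w-(\theta w)(\cdot-e),\qquad\psi=\theta g .$$
Then $\psi$ is supported in $\overline\Gamma\cap\operatorname{supp}\theta$. For $0<b<\frac12$,
$$\|\psi\|_{L^\infty_tH^2}+\|\partial_t\psi\|_{L^2_tH^b}\lesssim1,\qquad\|\psi\|_{L^\infty_tH^1}+\|\partial_t\psi\|_{L^2_tH^{b-1}}\lesssim|e|.\tag{18}$$

Choose $\phi\in C_c^\infty(\mathcal K)$ with integral one and vanishing moments of orders one and two. For $N\ge1$ put
$$\phi_N(y)=N^2\phi(Ny),\qquad B_N=(y\phi_N)*\psi,\qquad\psi_N=\operatorname{div}B_N .$$
The field $B_N$ is compactly supported in $\Gamma$. Since $N\partial_N\phi_N=\operatorname{div}(y\phi_N)$,
$$\psi=\phi_{N_0}*\psi+\int_{N_0}^\infty\psi_N\,\frac{dN}N\qquad\text{in }L^2_tH^2.\tag{19}$$

The Fourier transform of $y\phi$ is a Schwartz function that vanishes to second order at $0$. Hence the Hausdorff–Young and Hölder inequalities give, for $-1\le b\le2$ and $2\le k\le\infty$,
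$$\|\nabla^j((y\phi_N)*f)\|_k\lesssim N^{j-b-2/k}\|f\|_{H^b}.\tag{20}$$
Put $d_N=\min\{1,N|e|\}$. From (18) and (20),
$$\|\nabla^jB_N\|_{L^\infty_tL^k}\lesssim d_NN^{j-2-\frac2k},\qquad\|\nabla^j\partial_tB_N\|_{L^2_tL^k}\lesssim d_NN^{j-\frac12-\frac2k+}.\tag{21}$$
Applying (20) to $(1-\Delta)^{-b/2}\partial_t\psi$ gives in the same way
$$\|\partial_t\psi_N\|_{L^2_tH^{-b}}\lesssim d_NN^{-2b}\qquad(0<b<\tfrac12).\tag{22}$$

**Step 2: extension.** Let $w_N=P_{1/N}w$. By (4), $\|w-w_N\|_\infty\le K_0/N$ for some $K_0$. Convolution estimates give
$$\|\nabla w_N\|_\infty\lesssim N^{0+},\qquad\|\nabla^2w_N\|_\infty\lesssim N,\qquad\|\nabla^j\partial_tw_N\|_{L^2_tL^\infty}\lesssim N^{j+\frac12+}.$$
Let $\chi_0$ be smooth, equal to $1$ on $[-K_0-1,\infty)$ and to $0$ on $(-\infty,-K_0-2]$. Put $\chi_N=\chi_0(N(z-w_N))$. Then
$$\|\nabla^j\chi_N\|_\infty\lesssim N^{j+}\ \ (j\le2),\qquad\|\nabla^j\partial_t\chi_N\|_{L^2_tL^\infty}\lesssim N^{j+\frac32+}\ \ (j\le1).$$
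Define
$$\varphi_N=\big(-B_N\,\partial_z\chi_N,\ \operatorname{div}_y(\chi_NB_N)\big).$$
This field is divergence free and equals $\psi_Ne_3$ for $z>w-1/N$. It vanishes for $z<w-(2K_0+2)/N$ and near the lateral wall.

Fix $N_0\ge1$ with $(2K_0+2)/N_0<\min(1+w)$. For $N\ge N_0$, the field also vanishes near the bottom. The pair $(\varphi_N,\psi_N)$ is smooth in space and Lipschitz in time, so it is admissible in (W2) by mollification in time.

The layer carrying $\varphi_N$ has thickness $O(1/N)$. So (21) gives, for $j=0,1$ and $2\le k\le\infty$,
$$\|\nabla^j\varphi_N\|_{L^\infty_tL^k(\Omega_w)}\lesssim d_NN^{j-1-\frac3k+},\qquad\|\partial_t\varphi_N\|_{L^2_tL^k(\Omega_w)}\lesssim d_NN^{\frac12-\frac3k+}.\tag{23}$$

**Step 3: testing.** Put $\gamma_0=\min\{\gamma,3\}$, so that $2s_*=2-3/\gamma_0\le1$. We estimate the terms of (W2) on $[0,t_1]$ using (21)–(23).

- The pressure term vanishes.
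- We have $\rho|u|^2\in L^1_tL^{k'}$ for $\frac1k<\frac23-\frac1{\gamma_0}$. So the convective term is $\lesssim d_NN^{-2s_*+}$.
- We have $\rho u\in L^2_tL^{k'}$ for $\frac1k<\frac56-\frac1{\gamma_0}$. So the term with $\partial_t\varphi_N$ is $\lesssim d_NN^{-2s_*+}$.
- The viscous term is $\lesssim d_NN^{-3/2+}$, and the damping term is $\lesssim d_NN^{-1}$.
- The term $\int(\partial_tw,\partial_t\psi_N)\,dt$ is $\lesssim d_NN^{-1+}$, by (22).
- The endpoint terms are $\lesssim d_NN^{-1+}$, since the energy bounds $\|\rho u\|_1$ and $\|\partial_tw\|_2$.

Letting $t_1\to T'$, we obtain
$$\Big|\int_0^{T'}(\Delta w,\Delta\psi_N)\,dt\Big|\lesssim d_NN^{-2s_*+}.$$
By (18), the first term in (19) is $O(|e|)$ in $L^\infty_tH^2$. Integrating in $N$, we find for every $0<s<s_*$ that
$$\Big|\int_0^{T'}(\Delta w,\Delta\psi)\,dt\Big|\lesssim|e|+\int_{N_0}^\infty\min\{1,N|e|\}\,N^{-2s}\,\frac{dN}N\lesssim|e|^{2s}.$$

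**Step 4: conclusion.** Translations are isometries of $L^2(M)$, so $(\Delta(\theta w),\Delta g)=\frac12\|\Delta g\|_2^2$. Consequently
$$(\Delta w,\Delta\psi)=\tfrac12\|\Delta g\|_2^2+(\Delta w,[\Delta,\theta]g)-([\Delta,\theta]w,\Delta g).$$
The commutator has order one. After one integration by parts, the last two terms are $O(\|w\|_{H^2}\|g\|_{H^1})=O(|e|)$. Hence
$$\int_0^{T'}\|\Delta(\theta w)-\Delta(\theta w)(\cdot-e)\|_2^2\,dt\lesssim|e|^{2s}$$
for small $e\in\mathcal K$.

Every small vector $e$ is a difference of two vectors of $\mathcal K$ of length $O(|e|)$. So this bound holds for all small $e$. Integrating it against $|e|^{-2-2s'}de$ with $0<s'<s$ gives $\theta w\in L^2_tH^{2+s'}(M)$. Summing over the partition of unity proves the theorem. ∎
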